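\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}_\alpha}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}_M}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}_M}
\newcommand{\sM}{\mathfrak{s}_M}
\newcommand{\rM}{\mathfrak{r}_M}
\newcommand{\fc}{\mathfrak{c}}
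\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\us}{\underline{s}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title{Exact error asymptotics of the accelerated exponential Euler scheme for SPDEs of Burgers and Cahn--Hilliard type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the uniform error of the accelerated exponential Euler scheme with step size $h$ for the equation $\partial_tu+(-\Delta)^{\sigma/2}u=\cD G(u)+\xi$ on $\T^d$, where $\xi$ is space-time white noise and $\cD$ has order $\alpha$. The result covers the whole range $\sigma>\max(d,\alpha)$ and every $G\in C^2$. The error has exact order $h^{3/2-(d+2\alpha)/(2\sigma)}\sqrt{\log(1/h)}$, $h\log(1/h)$, or $h$, according as $\sigma$ is below, equal to, or above $d+2\alpha$. In the first two cases the normalised error converges in probability to an explicit multiple of $\sup|G'(u)|$. In the third case it satisfies a functional limit theorem. No method based on the same samples of the noise has a better order. We also prove the conjectured rate $5/8$ for the conservative Cahn--Hilliard--Cook equation.

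\bigskip
\noindent{\sc Mathematics Subject Classification (2020): 60H15, 60H35, 60G15}
\end{abstract}

\section{Introduction}
This paper is about the time discretisation of
\begin{equation}\label{eq:SPDE}
\partial_tu+(-\Delta)^{\sigma/2}u=\cD G(u)+(-\Delta)^\gamma\xi\qquad\text{on }[0,T]\times\T^d.
\end{equation}
Here $\xi$ is space-time white noise, $G:\R\to\R$, and $\cD=\sum_{|\ell|\le\alpha}a_\ell\partial^\ell$ is a nonzero operator with real constant coefficients, of exact order $\alpha\ge0$. The main case is $\gamma=0$. It contains the stochastic Burgers and Cahn--Hilliard equations,
\begin{align}
&d=1,\quad\sigma=2,\quad\gamma=0,\quad\cD=\partial_x,\quad G(u)=u^2,\tag{B}\label{B}\\
&d\le3,\quad\sigma=4,\quad\gamma=0,\quad\cD=\Delta,\quad G(u)=u^3-u.\tag{CH}\label{CH}
\end{align}
The parameter $\gamma$ allows us to include the conservative Cahn--Hilliard--Cook equation,
\begin{equation}
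d=1,\quad\sigma=4,\quad\gamma=\tfrac12,\quad\cD=\Delta,\quad G(u)=u^3-u.\tag{CHC}\label{CHC}
\end{equation}

For $\gamma=0$, Djurdjevac, Gerencs\'er and Kremp \cite[Theorem 2.1]{DGKb} proved that the accelerated exponential Euler scheme converges in probability, uniformly in space and time, with every order below $\frac32-\frac{d+2\alpha}{2\sigma}$. They assume $G\in C^{\lceil(\sigma-d)/2\rceil+2}$ and
\begin{equation}\label{eq:old}
d<2\alpha\le\sigma<d+2\alpha .
\end{equation}
We remove all three inequalities in \eqref{eq:old}. What remains is $\sigma>d$, which makes the solution a function, and $\sigma>\alpha$, which makes the equation semilinear. In this range, and for $G\in C^2$, we find the exact order of the error and its limit after normalisation (Theorem~\ref{thm:main}). We then show that this order is optimal among all methods that use the same samples of the noise (Theorem~\ref{thm:opt}).

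\subsection{Literature overview}
The scheme goes back to Jentzen and Kloeden \cite{JK}. It samples the stochastic convolution, and so escapes the lower bounds of \cite{DG} for methods based on increments of the noise. For $d=1$, $\sigma=2$, $\alpha=0$, every order below $1$ was obtained by stochastic sewing in \cite{DGKa}, along with a lower bound of order $1$ for a linear equation. The case $\sigma=4$, $\alpha=0$ is considered in \cite{BLR}.

Before \cite{DGKb}, the known temporal orders were $1/4$ in probability for \eqref{B} \cite{Pri}, and $3/4$ for \eqref{CH} with $d=1$ \cite{CHS}. For the Burgers equation, rates for moments of the error have recently been proved for other schemes. Cui and Sun \cite{CS} obtain almost $1/4$ for a tamed scheme, and Lei and Su \cite{LS} obtain $1/2$, up to a logarithm, through the Cole--Hopf transformation. Like \cite{DGKb}, we work with convergence in probability and make no claim about moments.

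Two predictions are made without proof in \cite[Remarks 1.1 and 2.2]{DGKb}: order $5/8$ for \eqref{CHC}, and order $3/2-1/\sigma$ for $d=1$, $\alpha=0$, $\sigma\in(1,2)$. We confirm the first. In the second case the true order is higher, namely $1$. Table~\ref{table} summarises the comparison.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
& Previous bound & Exact order\\\hline
\eqref{B} & $h^{3/4-\eps}$ \cite{DGKb} & $h^{3/4}\sqrt{\log M}$\\
\eqref{CH} & $h^{1-d/8-\eps}$ \cite{DGKb} & $h^{1-d/8}\sqrt{\log M}$\\
\eqref{CHC} & conjecture in \cite{DGKb} & $h^{5/8}\sqrt{\log M}$\\\hline
$\gamma=0$, $\sigma<d+2\alpha$ & $h^{\rho-\eps}$ under \eqref{eq:old} \cite{DGKb} & $h^{\rho}\sqrt{\log M}$\\
$\gamma=0$, $\sigma=d+2\alpha$ & -- & $h\log M$\\
$\gamma=0$, $\sigma>d+2\alpha$ & $h^{1-\eps}$ for $(d,\sigma,\alpha)=(1,2,0)$ \cite{DGKa} & $h$\\\hline
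\end{tabular}
\caption{Uniform error with $M$ steps of size $h$. In the fourth row, $\rho=\frac32-\frac{d+2\alpha}{2\sigma}$.}\label{table}
\end{table}

For SDEs, exact constants for the uniform error, with a square root of a logarithm, were found in \cite{HMR,MG}. Limit laws for the normalised Euler error go back to \cite{KP,JP}. For the accelerated exponential Euler scheme, a limit law at fixed times was proved for trace class noise in \cite{HJWY}, and noise that is fractional in time is treated in \cite{JKW}. Our limit equation \eqref{eq:U} contains an additional independent noise, as in \cite{KP,JP,HJWY}.

\subsection{Proof strategy and power counting}
Let $P_t$ be the semigroup of the linear equation and let $\us$ be the last gridpoint before $s$. The error is driven by the quadrature term
\begin{equation}\label{eq:I}
\cI_t=\int_0^t\cD P_{t-s}\big(G(u_s)-G(u_{\us})\big)\,ds .
\end{equation}
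The following heuristic for $\gamma=0$, which is not used in the proofs, explains the three regimes. On a cell of duration $h$ and width $h^{1/\sigma}$, the difference $G(u_s)-G(u_{\us})$ has size $h^{(\sigma-d)/(2\sigma)}$. If different cells are nearly uncorrelated, the difference resembles $h$ times a white noise, cut off at the scale of the cells. The variance of \eqref{eq:I} is then about
\[
h^2\int_h^Tt^{-(d+2\alpha)/\sigma}\,dt .
\]
For $\sigma>d+2\alpha$ the integral stays bounded, and $\cI/h$ has a continuous limit. Otherwise small scales dominate, and the maximum over all cells costs a factor $\sqrt{\log M}$.

The proof has three steps.
\begin{itemize}
\item The Clark--Ocone formula writes $\cI-\E\cI$ as a single It\^o integral. This replaces the stochastic sewing of \cite{DGKa,DGKb}, and it keeps track of constants and logarithms.
\item The integrand involves the derivative of the Markov semigroup of \eqref{eq:SPDE} in the initial condition. We show that this derivative is Lipschitz in time by coupling the equation with its time dilations. No Girsanov transformation or product of distributions is needed.
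\item For $\sigma\le d+2\alpha$ this identifies the error, to leading order, as $G'(u)$ times an explicit Gaussian field, whose maximum we compute.
\end{itemize}
These devices have precedents. The Clark--Ocone formula is applied to additive functionals in \cite{CDR}, and time regularity of transition densities is used for quadrature in \cite{GK}. Time dilation is the parameter trick of Angenent \cite{Ang} for deterministic parabolic equations. The comparison with a branching random walk comes from the study of the Gaussian free field \cite{BDG,BZ}. The localisation follows \cite{Pri,DGKb}.

Section~\ref{sec:setting} contains the statements. Section~\ref{sec:prelim} develops the representation and the Gaussian estimates, Section~\ref{sec:proof} proves the theorems, and Section~\ref{sec:ex} treats the examples.

\section{Setting and statement}\label{sec:setting}
Let $\T^d=\R^d/\Z^d$ and $Q=[0,T]\times\T^d$. We write $\norm{\cdot}_q$ for the norm of $L^q(Q)$, and $\norm{\cdot}_{L^q}$ and $\langle\cdot,\cdot\rangle$ for the norms and the pairing on $\T^d$. We put $\cC^\theta=B^\theta_{\infty,\infty}(\T^d)$. Let $(\cF_t)$ be the completed filtration of $\xi$, and let $\xi(\phi)$ be the It\^o integral over $Q$ of a predictable field $\phi$.

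Set $A=(-\Delta)^{\sigma/2}$ and $B=(-\Delta)^\gamma$, with $B=\mathrm{Id}$ if $\gamma=0$. Let $p_t$ be the kernel of $P_t=e^{-tA}$, and define
\[
K_t=\cD P_t,\qquad(\cK f)_t=\int_0^tK_{t-s}f_s\,ds,\qquad O_t(x)=\int_0^t\!\int_{\T^d}Bp_{t-s}(x-y)\,\xi(ds,dy).
\]
The relevant exponents are
\[
\kappa=1-\frac\alpha\sigma,\qquad H=\frac{\sigma-d-4\gamma}{2\sigma},\qquad\rho=\kappa+H=\frac32-\frac{d+2\alpha+4\gamma}{2\sigma}.
\]

\begin{assumption}\label{ass:1}
We have $G\in C^2(\R)$, $\gamma\ge0$, $\kappa>0$ and $H>0$. If $\gamma>0$, then also $\sigma<d+2\alpha$.
\end{assumption}

\begin{assumption}\label{ass:2}
The initial condition is deterministic, and for some $\eta\in(0,H]$ it satisfies $u_0\in\cC^{\sigma\eta}$ and $\cD G(u_0)\in\cC^{\sigma\eta-\sigma}$.
\end{assumption}

\begin{remark}\label{rem:ass}
For $\gamma=0$, the only condition on the exponents is $\sigma>\max(d,\alpha)$. The condition on $\cD G(u_0)$ is automatic if $\eta\le\kappa$, and hence whenever $\sigma\ge2\alpha$. It is also automatic if $G\in C^m$ with $m>\sigma(\eta-\kappa)$. Initial conditions independent of $\xi$ are covered by conditioning.
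\end{remark}

By the contraction principle, the mild equation $u_t=P_tu_0+(\cK G(u))_t+O_t$ has a unique continuous solution up to the blow-up time of $\norm{u_t}_{L^\infty}$. Let $\Omega_T$ be the event that the solution exists on $[0,T]$. We do not assume that $\p(\Omega_T)=1$.

Let $h=T/M$, $t_j=jh$, $\us=h\lfloor s/h\rfloor$, and $\underline f_s=f_{\us}$. The accelerated exponential Euler scheme is
\begin{equation}\label{eq:scheme}
V^M_t=P_tu_0+\int_0^tK_{t-s}G(V^M_{\us})\,ds+O_t,\qquad t\in[0,T].
\end{equation}
The order of its error will be
\[
\rM=\begin{cases}h^\rho\sqrt{\log M},&\sigma<d+2\alpha,\\ h\log M,&\sigma=d+2\alpha,\\ h,&\sigma>d+2\alpha.\end{cases}
\]
To describe the constants, put for $\lambda>0$ and $\sq=e^{-\lambda}$
\[
w(\lambda)=\frac1{2\lambda^3}\bigg[\frac32-\frac{\sq}{(1+\sq)^2}\Big(3+\sq+\frac{2\lambda}{1-\sq}\Big)\bigg],\qquad
w_*(\lambda)=\frac1{8\lambda}\Big(\frac1{\lambda^2}-\frac1{\sinh^2\lambda}\Big).
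\]
Taylor expansion gives $\lambda w(\lambda)\to5/48$ and $\lambda w_*(\lambda)\to1/24$ as $\lambda\to0$. Let
\[
\mathfrak a=\frac1{\sigma(2\pi)^d}\int_{S^{d-1}}\Big(\sum_{|\ell|=\alpha}a_\ell\zeta^\ell\Big)^2d\zeta,\qquad
\fv(w)=\begin{cases}\mathfrak a\int_0^\infty\lambda^{2-2\rho}w(\lambda)\,d\lambda,&\sigma<d+2\alpha,\\ \mathfrak a\lim_{\lambda\to0}\lambda w(\lambda),&\sigma=d+2\alpha,\end{cases}
\]
where $S^0$ carries counting measure. Set $\fc(w)=\sqrt{2(1+d/\sigma)\fv(w)}$, and define $\fv(w_*)$ and $\fc(w_*)$ in the same way. The symbols $O_\p$ and $o_\p$ refer to boundedness and to convergence to zero in probability as $M\to\infty$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, on $\Omega_T$,
\begin{equation}\label{eq:upper}
\norm{u-V^M}_\infty=O_\p(\rM+h^{\kappa+\eta}).
\end{equation}
If $\eta=H$, then the following holds on $\Omega_T$.
\begin{enumerate}
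\item[(a)] If $\sigma\le d+2\alpha$, then
\[
\rM^{-1}\norm{u-V^M}_\infty\longrightarrow\fc(w)\,\norm{G'(u)}_\infty\qquad\text{in probability.}
\]
\item[(b)] If $\sigma>d+2\alpha$, then $(u,h^{-1}(u-V^M))$ converges in law in $C(Q)^2$ to $(u,U)$, where
\begin{equation}\label{eq:U}
\partial_tU+AU=\cD\Big(G'(u)U+\tfrac12\partial_tG(u)+\tfrac1{\sqrt{12}}G'(u)\tilde\xi\Big),\qquad U_0=0,
\end{equation}
and $\tilde\xi$ is a space-time white noise independent of $\xi$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:U} means that $U=\cK(G'(u)U)+\frac12Y+N$, where
\[
Y=\partial_t\cK\big(G(u)-G(u_0)\big),\qquad N_t(x)=\frac1{\sqrt{12}}\int_0^t\!\int_{\T^d}\cD p_{t-s}(x-y)G'(u_s(y))\,\tilde\xi(ds,dy).
\]
The continuity of $Y$ and $N$ is part of the assertion. Letting $\eta\uparrow H$ in \eqref{eq:upper} and using Remark~\ref{rem:ass} recovers \cite[Theorem 2.1]{DGKb} under the hypotheses made there.

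Let $Q_M=\{t_0,\dots,t_M\}\times\T^d$, and write $\norm{\cdot}_{Q_M}$ for the supremum norm on this set. On $Q_M$ the scheme is measurable with respect to the $\sigma$-algebra $\cG$ generated by $O_{t_0},\dots,O_{t_M}$. Define the Gaussian field
\begin{equation}\label{eq:Z}
Z=\cK(O-\underline O).
\end{equation}

\begin{theorem}\label{thm:opt}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold with $\eta=H$. For each $M$, let $\hat u^M$ be any $\cG$-measurable random element of $C(Q_M)$.
\begin{enumerate}
\item[(a)] If $\sigma\le d+2\alpha$, then for every $\delta>0$
\[
\lim_{M\to\infty}\p\Big(\Omega_T,\ \rM^{-1}\norm{u-\hat u^M}_{Q_M}\le\fc(w_*)\norm{G'(u)}_\infty-\delta\Big)=0 .
\]
For $\hat u^M=V^M+G'(V^M)\E[Z|\cG]$, the normalised error converges on $\Omega_T$ in probability to $\fc(w_*)\norm{G'(u)}_\infty$. Moreover, $\fc(w)\le\sqrt6\,\fc(w_*)$.
\item[(b)] If $\sigma>d+2\alpha$, then
\[
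\lim_{\delta\to0}\limsup_{M\to\infty}\p\big(\Omega_T,\ G'(u)\not\equiv0,\ \norm{u-\hat u^M}_{Q_M}\le\delta h\big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $G'(u)\equiv0$, then $G(u)$ is constant and $V^M=u$. Apart from this case, $\rM$ is both the exact order of the scheme and the best possible order. We do not treat $\gamma>0$ with $\sigma\ge d+2\alpha$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
In this section $G$, $G'$ and $G''$ are bounded, so that solutions are global. The general case is reduced to this one in Section~\ref{sec:proof}. We take $M$ large. Constants in $\lesssim$ are deterministic and do not depend on $M$ or on points of $Q$, and $c$ denotes a small positive constant. We use the following standard facts.

\begin{itemize}
\item (Kernel bounds) Let $S$ be $\partial^\ell$, $\cD$ or $B$, and let $a$ be its order. For $i\in\{0,1\}$, $q\in[1,\infty]$, $t\in(0,T]$ and all sufficiently small $\beta\ge0$,
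\begin{equation}\label{eq:HK}
\norm[\big]{|x|^\beta\partial_t^iSp_t}_{L^q}\lesssim t^{(\beta-a-d+d/q)/\sigma-i}.
\end{equation}
Indeed, let $\mu$ be constant, or homogeneous of positive degree and smooth away from $0$. A dyadic decomposition shows that the inverse Fourier transform of $\mu(\zeta)e^{-|\zeta|^\sigma}$ is $O((1+|x|)^{-d-c})$. Scaling and periodisation give \eqref{eq:HK}.

\item (Smoothing) By \eqref{eq:HK} and H\"older's inequality,
\begin{equation}\label{eq:K}
\cK:L^p(0,T;L^q)\to C^\beta(Q)\text{ is bounded for some }\beta>0\quad\text{if }\ \frac1p+\frac d{\sigma q}<\kappa .
\end{equation}

\item (Besov spaces, see \cite[Chapter 2]{BCD}) The maps $A:\cC^\theta\to\cC^{\theta-\sigma}$ and $\cD:L^\infty\to\cC^{-\alpha}$ are bounded. For $\theta>0$ we have $\norm{P_tf}_{L^\infty}\lesssim t^{-\theta/\sigma}\norm f_{\cC^{-\theta}}$.

\item (Gr\"onwall, \cite[Lemma 7.1.1]{Hen}) If $y\ge0$ is integrable, $a>-1$, and $y_t\lesssim\Lambda t^a+\int_0^t(t-s)^{\kappa-1}y_s\,ds$, then $y_t\lesssim\Lambda t^a$. For $a=0$ and bounded $y$, the same holds with $y_{\us}$ in the integral, as one sees by passing to the running supremum.

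\item (Gaussian inequalities, see \cite{AT,Bog}) Let $X,X'$ be centred Gaussian vectors. Then $\operatorname{Var}\max_iX_i\le\max_i\operatorname{Var}X_i$. If $\E(X_i-X_j)^2\ge\E(X_i'-X_j')^2$ for all $i,j$, then $\E\max_iX_i\ge\E\max_iX_i'$ (Sudakov--Fernique). For a centred Gaussian $X$ in a separable Banach space and any fixed $x$, $\p(\norm{x+X}\le\ell)\le\p(\norm X\le\ell)$ (Anderson).

\item (Clark--Ocone, see \cite{Nua}) If $F\in\mathbb D^{1,2}$, then $F=\E F+\xi(\phi)$ with $\phi_r=\E[D_rF|\cF_r]$.
\end{itemize}

We fix $\eps\in(0,\min(\eta,\kappa,1/\sigma))$ so small that \eqref{eq:HK} holds for $S=B$ and $\beta=\sigma\eps$, and that
\[
\Xi=1+\norm u_{C^{\sigma\eps}(Q)}
\]
has all moments. This is possible by \eqref{eq:K} and Kolmogorov's criterion for $O$.

Let $\cN\subset Q$ be the lattice with $M^{L_0}$ steps in each direction. The integer $L_0$ is fixed so large that, for the fields below that are bounded in probability in a H\"older norm, replacing $Q$ by $\cN$ changes the supremum by $O_\p(h^2)$.

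\begin{lemma}\label{lem:max}
Let $\phi^z$, $z\in\cN$, be predictable fields with $\norm{\phi^z}_2\le\Xi a_M$, where $a_M$ is deterministic. Then $\max_{z\in\cN}|\xi(\phi^z)|=O_\p(a_M\sqrt{\log M})$.
\end{lemma}
\begin{proof}
The exponential martingale inequality gives $\p(|\xi(\phi^z)|>Ca_Mx,\ \Xi\le C)\le2e^{-x^2/2}$. Take $x$ to be a large multiple of $\sqrt{\log M}$ and sum over $z$.
\end{proof}

\subsection{Time regularity and the representation of the quadrature error}
Let $u^v$ be the solution started from $v$. Its linearisation is the operator $J^v_t$ on $L^2(\T^d)$ that solves
\[
J^v_t=P_tB+\int_0^tK_{t-s}G'(u^v_s)J^v_s\,ds,
\]
where functions act as multiplication operators. Define
\[
m_t=\E G(u_t),\qquad\Psi_t(v)=\E[G'(u^v_t)J^v_t],\qquad R_t(v)=\Psi_t(v)-P_tB\circ G'(v).
\]
For $q\in\{2,\infty\}$, let $\norm\cdot_{2\to q}$ be the operator norm from $L^2$ to $L^q$. Put $b_2=2\gamma/\sigma$ and $b_\infty=\frac12-H$. Both are less than $\frac12$, and $\norm{P_tB}_{2\to q}\lesssim t^{-b_q}$ by \eqref{eq:HK}.

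\begin{proposition}\label{prop:time}
For $0\le t'<t\le T$,
\begin{equation}\label{eq:mean}
\norm{m_t-m_{t'}}_{L^\infty}\lesssim(t-t')\,t^{\eta-1}.
\end{equation}
Let $v\in\cC^{\sigma\eps}$ and $\Lambda=1+\norm v_{\cC^{\sigma\eps}}$. For $q\in\{2,\infty\}$ and $t/2\le t'\le t\le T$, uniformly in $v$,
\begin{equation}\label{eq:R}
\norm{R_t(v)}_{2\to q}\lesssim\Lambda t^{\eps-b_q},\qquad\norm{R_t(v)-R_{t'}(v)}_{2\to q}\lesssim\Lambda(t-t')\,t^{\eps-b_q-1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the coupling.} For $\theta\in[\frac12,1]$ put
\[
K^\theta_t=\theta K_{\theta t},\qquad O^\theta_t(x)=\sqrt\theta\int_0^t\!\int_{\T^d}Bp_{\theta(t-s)}(x-y)\,\xi(ds,dy).
\]
Let $u^\theta,J^\theta$ solve the equations for $u^v,J^v$ with $(P_t,K_t,O_t)$ replaced by $(P_{\theta t},K^\theta_t,O^\theta_t)$. The processes $O^\theta$ and $O_{\theta\cdot}$ have the same law. A change of variables in time therefore gives
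\begin{equation}\label{eq:law}
(u^\theta_t,J^\theta_t)\overset{\text{law}}=(u^v_{\theta t},J^v_{\theta t}).
\end{equation}
For a quantity $X^\theta$ and $\theta<1$, write $\sD X=(X^1-X^\theta)/(1-\theta)$. All bounds below are uniform in $\theta$. By \eqref{eq:HK}, the kernels of $K^\theta_t$ and $\sD K_t$ have $L^1$ norm $O(t^{\kappa-1})$, and $\norm{\sD(P_{\theta t}B)}_{2\to q}\lesssim t^{-b_q}$. Since $|\partial_\theta(\sqrt\theta e^{-\theta x})|\lesssim e^{-x/4}$ for $x\ge0$, Parseval's identity gives, for $X\in\{O^\theta,\sD O\}$ and $0\le\beta<\sigma H$,
\begin{equation}\label{eq:OU}
\E\big|(1-\Delta)^{\beta/2}X_t(x)\big|^2\lesssim\int_0^t\sum_{n\in\Z^d}(1+|n|)^{2\beta+4\gamma}e^{-c|n|^\sigma s}\,ds\lesssim t^{2H-2\beta/\sigma}.
\end{equation}

\emph{Step 2: the solution.} We treat two cases at once:
\begin{enumerate}
\item[(i)] $v=u_0$, $\Lambda=1$, $a=\eta$, and $\tn X=\sup_x\E|X(x)|$;
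\item[(ii)] $v$ and $\Lambda$ as in \eqref{eq:R}, $a=\eps$, and $\tn X=\E\norm X_{L^\infty}$.
\end{enumerate}
In both cases $\tn{O^\theta_t}+\tn{\sD O_t}\lesssim t^a$. In (i) this is \eqref{eq:OU} with $\beta=0$. In (ii) take $\beta=\sigma(H-\eps)$ and use Gaussian moments and the Sobolev embedding. In both cases $F=\cD G(v)-Av$ has norm $O(\Lambda)$ in $\cC^{\sigma a-\sigma}$, so $\norm{P_sF}_{L^\infty}\lesssim\Lambda s^{a-1}$. Now
\[
u^\theta_t-v=\int_0^{\theta t}P_sF\,ds+\int_0^tK^\theta_{t-s}\big(G(u^\theta_s)-G(v)\big)\,ds+O^\theta_t .
\]
Gr\"onwall's inequality gives $\tn{u^\theta_t-v}\lesssim\Lambda t^a$. Applying $\sD$ to the same identity yields
\[
\tn{\sD u_t}\lesssim\Lambda t^a+\int_0^t(t-s)^{\kappa-1}\big(\Lambda s^a+\tn{\sD u_s}\big)\,ds .
\]
Hence
\begin{equation}\label{eq:Du}
\tn{u^\theta_t-v}+\tn{\sD u_t}\lesssim\Lambda t^a .
\end{equation}
Case (i) and \eqref{eq:law} with $\theta=t'/t$ prove \eqref{eq:mean} for $t'\ge t/2$. For $t'<t/2$, use $\norm{m_s-m_0}_{L^\infty}\lesssim s^\eta$ at $s=t$ and $s=t'$.

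\emph{Step 3: the linearisation.} Write $\norm\cdot=\norm\cdot_{2\to q}$ and $I^\theta_t=J^\theta_t-P_{\theta t}B$. Since $G'$ is bounded, Gr\"onwall's inequality gives the deterministic bounds $\norm{J^\theta_t}\lesssim t^{-b_q}$ and $\norm{I^\theta_t}\lesssim t^{\kappa-b_q}$. Apply $\sD$ to the three factors in $I^\theta_t=\int_0^tK^\theta_{t-s}G'(u^\theta_s)J^\theta_s\,ds$. Case (ii) of \eqref{eq:Du} gives
\[
\E\norm{\sD I_t}\lesssim\int_0^t(t-s)^{\kappa-1}\big(\Lambda s^{-b_q}+\E\norm{\sD I_s}\big)\,ds,
\]
and so $\E\norm{\sD I_t}\lesssim\Lambda t^{\kappa-b_q}$. By \eqref{eq:law},
\[
R_{\theta t}(v)=\E[G'(u^\theta_t)I^\theta_t]+\E[G'(u^\theta_t)-G'(v)]\,P_{\theta t}B+[G'(v),P_{\theta t}B].
\]
Each of these three terms, and its image under $\sD$, has norm $O(\Lambda t^{\eps-b_q})$. For the first two this follows from the bounds just proved. The commutator has kernel $(G'(v(x))-G'(v(y)))Bp_{\theta t}(x-y)$, whose first factor is $O(\Lambda|x-y|^{\sigma\eps})$. Its bounds follow from Young's inequality and \eqref{eq:HK}, used in $L^1$ if $q=2$ and in $L^2$ if $q=\infty$. This proves \eqref{eq:R}.
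\end{proof}

For deterministic $f\in L^1(Q)$ define
\[
\cI(f)=\int_0^T\langle f_s,G(u_s)-G(u_{\us})\rangle\,ds,\qquad\bar\cI(f)=\cI(f)-\E\cI(f).
\]
For $z=(t,x)$, the value of \eqref{eq:I} at $z$ is $\cI(z)=\cI(f^z)$, where $f^z_s(y)=\one_{s<t}\,\cD p_{t-s}(x-y)$. With the convention $P_t=R_t=0$ for $t\le0$, put
\[
(\Gamma f)_r=\int_r^T(P_{s-r}-P_{\us-r})Bf_s\,ds,\qquad(\Theta f)_r=\int_r^T\big(R_{s-r}(u_r)-R_{\us-r}(u_r)\big)^*f_s\,ds .
\]

\begin{lemma}\label{lem:rep}
We have
\begin{equation}\label{eq:rep}
\bar\cI(f)=\xi\big(G'(u)\Gamma f\big)+\xi(\Theta f).
\end{equation}
Moreover, for $2h\le\delta\le T$,
\begin{equation}\label{eq:Theta}
\norm{\Theta f}_2\lesssim\Xi\,h^{H+\eps}\norm f_1,\qquad\norm{\Theta f}_2\lesssim\Xi\big(\delta^\eps h^{1-b_2}\norm f_2+\delta^{-2}h\norm f_1\big).
\end{equation}
\end{lemma}

\begin{proof}
The solution map $O\mapsto u$ on $C(Q)$ is continuously differentiable with bounded derivative. Hence $\langle\phi,G(u_s)\rangle\in\mathbb D^{1,2}$ for $\phi\in L^1(\T^d)$. Its Malliavin derivative at time $r<s$ is $(G'(u_s)J_{r,s})^*\phi$, where
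\[
J_{r,s}=P_{s-r}B+\int_r^sK_{s-\tau}G'(u_\tau)J_{r,\tau}\,d\tau .
\]
The process $u_{r+\cdot}$ starts from $u_r$ and is driven by a noise independent of $\cF_r$. The Clark--Ocone formula therefore reads
\begin{equation}\label{eq:CO}
\langle\phi,G(u_s)-m_s\rangle=\xi\big(r\mapsto\one_{r<s}\Psi_{s-r}(u_r)^*\phi\big).
\end{equation}
Since $\norm{\Psi_t(v)}_{2\to\infty}\lesssim t^{-b_\infty}$ is square integrable, the stochastic Fubini theorem applies and gives \eqref{eq:rep}.

Let $\omega_q(s,r)=\Xi^{-1}\norm{R_{s-r}(u_r)-R_{\us-r}(u_r)}_{2\to q}$. By \eqref{eq:R},
\[
\int_{(s-2h)_+}^s\omega_q(s,r)^2\,dr\lesssim h^{1+2\eps-2b_q},\qquad\omega_q(s,r)\lesssim h(s-r)^{\eps-b_q-1}\quad\text{for }s-r\ge2h .
\]
Thus $\int_0^s\omega_\infty(s,r)^2\,dr\lesssim h^{2H+2\eps}$, and Minkowski's inequality gives the first bound in \eqref{eq:Theta}.

For the second bound, split the integral defining $\Xi^{-1}\Theta f$ into three ranges. On $s-r<2h$ use $\omega_2$ and Cauchy--Schwarz in $s$, which gives $h^{1+\eps-b_2}\norm f_2$. On $2h\le s-r\le\delta$ use $\omega_2$ and Young's convolution inequality, which gives $\delta^\eps h^{1-b_2}\norm f_2$. On $s-r>\delta$ use $\omega_\infty\lesssim h\delta^{-2}$.
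\end{proof}

\subsection{The Gaussian field}
In this subsection $\sigma\le d+2\alpha$. Put $\sM=\rM/\sqrt{\log M}$, so that $h=o(\sM)$. Let $\lambda_n=|2\pi n|^\sigma$, and let $\mu_n$ be the symbol of $\cD B$. The field \eqref{eq:Z} is $Z(z)=\xi(\Gamma f^z)$, and
\begin{equation}\label{eq:Fourier}
(\Gamma f^{t,x})_r(y)=h\sum_{n\in\Z^d}\mu_n\,g_{t/h}(h\lambda_n,r/h)\,e^{2\pi in\cdot(x-y)},
\end{equation}
where
\[
g_t(\lambda,r)=\int_{-\infty}^te^{-\lambda(t-s)}\big(e^{-\lambda(s-r)}\one_{r<s}-e^{-\lambda(\lfloor s\rfloor-r)}\one_{r<\lfloor s\rfloor}\big)\,ds .
\]
In the next lemma $\norm\cdot$ is the norm of $L^2(\R,dr)$. We write $\bar w(\lambda)=\min(\lambda^{-1},\lambda^{-3})$.

\begin{lemma}\label{lem:mode}
For $\lambda>0$ we have $\norm{g_t}^2\le w(\lambda)$, with equality for $t\in\Z$. Moreover, for $L\ge2$,
\[
\norm{g_t}^2+\norm{\lambda\partial_\lambda g_t}^2\lesssim\bar w,\qquad\norm{g_t\one_{r\le t-L}}^2\lesssim\bar w\,e^{-c\lambda L},\qquad\norm{g_t-g_{t'}}^2\lesssim\bar w\,(1+\lambda)^2|t-t'|^2 .
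\]
\end{lemma}

\begin{proof}
The norm $\norm{g_t}$ is $1$-periodic in $t$, so let $t\in[0,1]$. Let $X$ be the stationary solution of the scalar equation $dX=-\lambda X\,dt+dW$. With $y=e^{-\lambda t}$, we have $\lambda\int g_t\,dW=I-(1-y)X_0-yS$, where
\[
I=\lambda\int_{-\infty}^te^{-\lambda(t-s)}X_s\,ds,\qquad S=(1-\sq)\sum_{j\ge1}\sq^{j-1}X_{-j}.
\]
In units of $\E X_0^2=1/(2\lambda)$, the covariances are
\begin{gather*}
\E I^2=\tfrac12,\qquad\E S^2=\frac{1+\sq^2}{(1+\sq)^2},\qquad\E X_0S=\frac{\sq}{1+\sq},\\
\E IX_0=y\big(\tfrac12+\lambda t\big),\qquad\E IS=\frac{y\sq}{1+\sq}\Big(\frac12+\lambda t+\frac\lambda{1-\sq^2}\Big).
\end{gather*}
Hence $2\lambda^3\norm{g_t}^2=\varphi(\lambda t)$, where, with $k=(3+\sq)/(1+\sq)$,
\[
\varphi(x)=\frac32-e^{-x}(k+2x)+\frac{e^{-2x}}{1+\sq}\Big(k+2x-\frac{2\lambda\sq}{1-\sq^2}\Big).
\]
We have $\varphi(\lambda)=\varphi(0)=2\lambda^3w(\lambda)$ and $\varphi'(0)=-2\varphi(0)<0$. The function $e^{2x}\varphi'(x)$ equals $e^x(k-2+2x)$ plus an affine function, so it is convex on $[0,\lambda]$. Thus $\varphi'$ changes sign at most once, from negative to positive. The maximum of $\varphi$ is therefore attained at the endpoints, which proves the first claim.

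For the estimates, allow complex $\lambda$ with $|\arg\lambda|\le\pi/4$, and put $\tau=t-r$. For $\tau>0$,
\[
g_t(\lambda,r)=\int_r^t\big(e^{-\lambda\tau}-e^{-\lambda(\tau-s+\lfloor s\rfloor)}\one_{r<\lfloor s\rfloor}\big)\,ds .
\]
The indicator vanishes on a set of length at most $1$. For $\tau\ge2$ this gives
\[
|g_t|\le(1+|\lambda|\tau)e^{-\tau\operatorname{Re}\lambda/2}\lesssim e^{-c|\lambda|\tau},
\]
and the second estimate follows. Minkowski's inequality in the definition of $g_t$ gives $\norm{g_t\one_{\tau<2}}\lesssim\min(1,|\lambda|^{-3/2})$. So $\norm{g_t}^2\lesssim\bar w(|\lambda|)$ on the sector, and Cauchy's formula bounds $\lambda\partial_\lambda g_t$. Finally, for real $\lambda$,
\[
\norm{\partial_tg_t+\lambda g_t}^2=\E(X_t-X_{\lfloor t\rfloor})^2\le\min(1,\lambda^{-1})\lesssim(1+\lambda)^2\bar w,
\]
which gives the third estimate.
\end{proof}

For $n\ne0$ let $\pi_n=h^3|n|^{2\alpha+4\gamma}\bar w(h\lambda_n)$. Up to a constant, this bounds the contribution of mode $n$ to $\norm{\Gamma f^z}_2^2$. For fixed $n$ we have $\pi_n=O(h^2)$. The zero mode also contributes $O(h^2)$, because $|g_t(0,r)|\le1$. Comparison with integrals gives, for every $\vartheta>0$,
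\begin{equation}\label{eq:pi}
\sum_{n\ne0}\pi_n\lesssim\sM^2,\qquad\sum_{n\ne0}\frac{\pi_n}{|n|}+\sum_{h\lambda_n>h^{-\vartheta}}\pi_n=o(\sM^2).
\end{equation}

\begin{lemma}\label{lem:local}
We have $\sup_z\norm{\Gamma f^z}_2\lesssim\sM$. There is a sequence $\delta_M\to0$ such that the sets $D_{t,x}=\{(r,y):|r-t|<\delta_M,\ |y-x|<\delta_M\}$ satisfy $\sup_z\norm{\one_{D_z^c}\Gamma f^z}_2=o(\sM)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:pi}. By a diagonal argument, it suffices to prove the second with a fixed $\delta>0$ in place of $\delta_M$. By Lemma~\ref{lem:mode}, the region $r\le t-\delta$ contributes $O(h^2+\sum\pi_ne^{-c\delta\lambda_n})=O(h^2)$ to the squared norm. Multiplying \eqref{eq:Fourier} by $e^{2\pi i(x_j-y_j)}-1$ replaces its coefficients by their differences in $n_j$. By the bound on $\lambda\partial_\lambda g_t$, the squared norm of the product is $O(h^2+\sum\pi_n|n|^{-2})=o(\sM^2)$. Summing over $j$ controls the region $|y-x|\ge\delta$.
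\end{proof}

On $Q_M$ define $Z^*=Z-\E[Z|\cG]$. This is a centred Gaussian field independent of $\cG$.

\begin{proposition}\label{prop:max}
For every random $a\in C(Q)$, in probability,
\[
\rM^{-1}\norm{aZ}_\infty\to\fc(w)\norm a_\infty,\qquad\rM^{-1}\norm{aZ^*}_{Q_M}\to\fc(w_*)\norm a_\infty .
\]
\end{proposition}

\begin{proof}
Partition $Q$ into finitely many small boxes and use the uniform continuity of $a$. It then suffices to show that, on every fixed box $Q'$ with nonempty interior, the suprema of $|Z|/\rM$ and $|Z^*|/\rM$ converge to $\fc(w)$ and $\fc(w_*)$.

\emph{Step 1: covariances.} By \eqref{eq:Fourier},
\begin{equation}\label{eq:cov}
\E Z(t_j,x)Z(t_k,x')=h^3\sum_n|\mu_n|^2C_{jk}(h\lambda_n)e^{2\pi in\cdot(x-x')},\qquad C_{jk}=\int_0^\infty g_jg_k\,dr .
\end{equation}
For $j\ge k\ge2$, Lemma~\ref{lem:mode} gives
\begin{equation}\label{eq:C}
|C_{jk}|+|\lambda C_{jk}'|\lesssim\bar w,\qquad0\le w-C_{jj}\lesssim\bar w e^{-c\lambda j},\qquad|C_{jk}|\lesssim\bar w e^{-c\lambda(j-k)}\ \text{ if }j-k\ge2 .
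\end{equation}

We compute the analogous function for $Z^*$. The field $\cK\underline O$ is $\cG$-measurable. In the scaling of \eqref{eq:Fourier}, the kernel of $\cK O$ is $(j-r)e^{-\lambda(j-r)}\one_{r<j}$. Conditioning on $\cG$ projects it, on each interval $[i-1,i]$, onto the multiples of $e^{\lambda r}$. With $\tau=i-r$, the residual is $\sq^{j-i}e^{-\lambda\tau}(\tau-\bar\tau)$, where $\bar\tau$ is the mean of the probability density proportional to $e^{-2\lambda\tau}$ on $[0,1]$. The variance of this density is $\frac14(\lambda^{-2}-\sinh^{-2}\lambda)$. Summing over $i\le k$ shows that $Z^*$ has covariance \eqref{eq:cov} with
\[
C^*_{jk}(\lambda)=w_*(\lambda)\big(\sq^{j-k}-\sq^{j+k}\big).
\]
This satisfies \eqref{eq:C} with $w_*$ in place of $w$.

From now on we treat both fields together. We write $Z$, $w$, $\fv$, $\fc$ for the objects that belong to either of them, and for $Z^*$ we use only points of $Q_M$.

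Let $C$ be a function with $|C|+|\lambda C'|\lesssim\bar w$. For large $|n|$, the expression $h^3|\mu_n|^2C(h\lambda_n)$ changes by $O(\pi_n/|n|)$ when $n$ moves a bounded distance in $\R^d$, and also when the lower order terms of $\cD$ are dropped. Polar coordinates and \eqref{eq:pi} give
\begin{equation}\label{eq:Riemann}
h^3\sum_{n\ne0}|\mu_n|^2C(h\lambda_n)=\mathfrak a\,h^{2\rho}\int_h^\infty\lambda^{2-2\rho}C(\lambda)\,d\lambda+o(\sM^2).
\end{equation}
With $C=w$ and the first claim of Lemma~\ref{lem:mode} (or $C^*_{jj}\le w_*$), we obtain
\begin{equation}\label{eq:var}
\sup_z\E Z(z)^2\le(\fv+o(1))\,\sM^2 .
\end{equation}

\emph{Step 2: upper bound.} Let $\mathsf d(z,z')=\max(|t-t'|,|x-x'|^\sigma)$ and $\nu=1+d/\sigma$, and fix $\vartheta>0$. Take a lattice of $\mathsf d$-mesh at most $h^{1+\vartheta}$ that has $O(M^{\nu(1+\vartheta)})$ points and includes the times $t_j$. By \eqref{eq:var} and a union bound, the maximum of $|Z|$ on this lattice is at most $(1+\vartheta)\fc\,\rM$ with probability tending to one.

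If $\mathsf d(z,z')\le h^{1+\vartheta}$, then Lemma~\ref{lem:mode} and \eqref{eq:pi} give
\[
\E|Z(z)-Z(z')|^2\lesssim h^2+\sum_{n\ne0}\pi_n\min\{1,(1+h\lambda_n)h^\vartheta\}^{2/\sigma}=o(\sM^2).
\]
For $Z^*$ only increments at equal times are needed, and conditioning reduces their variance. By Lemma~\ref{lem:max}, passing from this lattice to $\cN$ costs $o_\p(\rM)$. By \eqref{eq:K}, $\E\norm Z_{C^\beta(Q)}\lesssim1$, and Jensen's inequality gives $\E\max_j\norm{Z^*_{t_j}}_{C^\beta}\lesssim1$. So passing from $\cN$ to the full supremum is negligible too.

\emph{Step 3: decorrelation.} We may shrink $Q'$ so that it stays away from $t=0$. Fix $\vartheta\in(0,1)$. We claim that, uniformly over $z,z'\in Q'\cap Q_M$ with $\mathsf d(z,z')\ge h^\vartheta$,
\begin{equation}\label{eq:incr}
\E|Z(z)-Z(z')|^2\ge2(1-\vartheta-o(1))\,\fv\,\sM^2 .
\end{equation}
Take $\vartheta'\in(\vartheta,1)$ and a smooth $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Let $\Sigma(z,z')$ be the sum \eqref{eq:cov} with the extra factor $\chi(h^{\vartheta'}\lambda_n)$. Each mode contributes a nonnegative amount to the left side of \eqref{eq:incr}, which is therefore at least $\Sigma(z,z)+\Sigma(z',z')-2\Sigma(z,z')$.

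By \eqref{eq:C} and \eqref{eq:Riemann}, $\Sigma(z,z)\ge(1-\vartheta'-o(1))\fv\,\sM^2$. If $|t-t'|\ge h^\vartheta$, then \eqref{eq:C} gives $|\Sigma(z,z')|\lesssim\sM^2\exp(-ch^{\vartheta-\vartheta'})$. If $|x-x'|\ge h^{\vartheta/\sigma}$, summation by parts in the coordinate where $x$ and $x'$ differ most gives
\[
|\Sigma(z,z')|\lesssim h^{-\vartheta/\sigma}\sum_{|n|\ge ch^{-\vartheta'/\sigma}}\frac{\pi_n}{|n|}\lesssim h^{(\vartheta'-\vartheta)/\sigma}\sM^2 .
\]
Letting $\vartheta'\downarrow\vartheta$ proves \eqref{eq:incr}.

\emph{Step 4: lower bound.} Fix an integer $L\ge2$. We build a tree of boxes with root $Q'$. For $1\le i\le L-1$, a box of generation $i$ has duration $h^{i/L}$ and width $h^{i/(\sigma L)}$. Inside each box of generation $i-1$ choose $n_M=\lfloor ch^{-\nu/L}\rfloor$ boxes of generation $i$, at mutual $\mathsf d$-distance at least $h^{i/L}$. In each box of generation $L-1$ choose one point of $Q_M$.

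Attach to all boxes except the root independent centred Gaussian variables of variance $\varsigma^2=(1-1/L)\fv\,\sM^2/L$. For a chosen point $z$, let $X(z)$ be the sum of the variables of the boxes that contain $z$. If the boxes of $z$ and $z'$ first differ in generation $i$, then \eqref{eq:incr} with $\vartheta=i/L$ gives, for large $M$,
\[
\E|X(z)-X(z')|^2=2(L-i)\varsigma^2\le\E|Z(z)-Z(z')|^2 .
\]
Descend the tree by always choosing the child with the largest variable. Together with the Sudakov--Fernique inequality this gives, with maxima over the chosen points,
\[
\E\max Z\ge\E\max X\ge(1-o(1))(L-1)\varsigma\sqrt{2\log n_M}=\big((1-1/L)^{3/2}-o(1)\big)\fc\,\rM .
\]
The variance of $\max Z$ is $O(\sM^2)=o(\rM^2)$. Since $L$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
We first localise. For $R\ge\norm{u_0}_{L^\infty}$, choose $G_R\in C^2_c(\R)$ equal to $G$ on $[-R-1,R+1]$. Let $u^R$ and $V^{M,R}$ be the corresponding solution and scheme. The events $\Omega^R=\{\norm{u^R}_\infty\le R\}$ increase to $\Omega_T$, and $u=u^R$ on $\Omega^R$. On $\Omega^R\cap\{\norm{u^R-V^{M,R}}_\infty\le1\}$, induction over the time steps gives $V^M=V^{M,R}$. By \eqref{eq:upper} for $G_R$, the second event has probability tending to one. So both theorems follow from their versions for $G_R$, by letting first $M$ and then $R$ tend to infinity.

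To restrict the convergence in law to $\Omega^R$, and again below, we use the following fact. Let $\Phi$ be a Borel map from $C(Q)$ to a separable Banach space. Then
\begin{equation}\label{eq:Borel}
(u,X^M)\to(u,X)\text{ in law}\quad\Longrightarrow\quad(u,\Phi(u),X^M)\to(u,\Phi(u),X)\text{ in law}.
\end{equation}
This holds because $\Phi(u)$ is a limit in probability of continuous functions of $u$.

From now on $G$, $G'$ and $G''$ are bounded. For $\sigma>d+2\alpha$ define
\[
\varpi(s)=\frac12-\frac{s-\us}h,\qquad N^M(z)=\xi\big(\varpi\,G'(u)f^z\big).
\]
The theorems rest on the following description of the quadrature error, which we prove at the end of the section.

\begin{proposition}\label{prop:quad}
We have $\norm{\E\cI}_\infty\lesssim h^{\min(1,\kappa+\eta)}$. In addition:
\begin{enumerate}
\item[(a)] If $\sigma\le d+2\alpha$, then $\sup_z\norm{\bar\cI(z)}_{L^p(\Omega)}\lesssim\sM$ for every $p<\infty$, and $\norm{\bar\cI-G'(u)Z}_\infty=o_\p(\rM)$.
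\item[(b)] If $\sigma>d+2\alpha$, then $h^{-1}\bar\cI$ and $N^M$ are tight in $C(Q)$. If also $\eta=H$, then $Y$ and $N$ are continuous and $\norm{h^{-1}\cI-\frac12Y-N^M}_\infty=o_\p(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=u-V^M$ and $a^M=\int_0^1G'(V^M+\theta E)\,d\theta$. Both are bounded, and
\begin{equation}\label{eq:E}
E=\cI+\cK\big(\underline{a^ME}\big).
\end{equation}
Gr\"onwall's inequality, applied pathwise and then in the norm $\sup_x\norm\cdot_{L^p(\Omega)}$, gives
\begin{equation}\label{eq:stab}
\norm E_\infty\lesssim\norm\cI_\infty,\qquad\sup_z\norm{E(z)}_{L^p(\Omega)}\lesssim\sup_z\norm{\cI(z)}_{L^p(\Omega)}.
\end{equation}
The first bound, with Propositions~\ref{prop:quad} and~\ref{prop:max}, proves \eqref{eq:upper}. Now let $\eta=H$.

(a) The second bound in \eqref{eq:stab} gives $\E\norm{\underline E}_p^p\lesssim\sM^p$. For large $p$, \eqref{eq:K} and \eqref{eq:E} then give $\norm{E-\cI}_\infty=O_\p(\sM)=o_\p(\rM)$. Hence
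\begin{equation}\label{eq:expansion}
\norm{u-V^M-G'(u)Z}_\infty=o_\p(\rM),
\end{equation}
and Proposition~\ref{prop:max} proves the claim.

(b) We prove a stronger statement, which is needed for Theorem~\ref{thm:opt}. Let $y^M$ be $\cG$-measurable with values in a compact metric space. Suppose that $(u,y^M)\to(u,y)$ in law along a subsequence. We claim that, along this subsequence,
\begin{equation}\label{eq:joint}
(u,y^M,E/h)\to(u,y,U)\text{ in law, with $\tilde\xi$ independent of }(u,y).
\end{equation}
Constant $y^M$ then gives (b).

By \eqref{eq:E}, \eqref{eq:upper}, \eqref{eq:K} and Proposition~\ref{prop:quad}, $E/h$ is tight in $C(Q)$. Since $\norm{a^M-G'(u)}_\infty=o_\p(1)$, it follows that
\[
E/h=\cK(G'(u)E/h)+\tfrac12Y+N^M+o_\p(1)\quad\text{in }C(Q).
\]
By Gr\"onwall's inequality, the solution $X$ of $X=\cK(aX)+F$ depends continuously on $(a,F)\in C(Q)^2$. By \eqref{eq:Borel}, it therefore suffices to prove $(u,y^M,N^M)\to(u,y,N)$ in law. By tightness we may consider $N^M$ at finitely many points $z$.

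The field $G'(u)f^z$ is a limit in $L^2(\Omega\times Q)$ of finite sums $\sum_i\zeta_i\phi_i$. Here $\phi_i$ is the product of $\one_{(s_i,s_i']}$ and a real Fourier mode, and $\zeta_i$ is a bounded Borel function of $u|_{[0,s_i]}$. By It\^o's isometry, $\sum_i\zeta_i\xi(\varpi\phi_i)$ approximates $N^M(z)$ uniformly in $M$, and $12^{-1/2}\sum_i\zeta_i\tilde\xi(\phi_i)$ approximates $N(z)$. Using \eqref{eq:Borel} again, we may replace $N^M$ by the Gaussian vector $(\xi(\varpi\phi_i))_i$. Its covariance matrix tends to $(\frac1{12}\int_Q\phi_i\phi_j)_{ij}$, because $\varpi^2$ has mean $\frac1{12}$ on each step.

It remains to prove asymptotic independence. Conditioning on $\cG$ projects the integrand $\varpi\phi_i$, on each step, onto the multiples of $e^{\lambda_nr}$, where $n$ is the frequency of $\phi_i$. On one step this exponential is constant up to a relative error $O(h)$, while $\varpi$ has mean zero. The two steps that contain $s_i$ and $s_i'$ contribute $O(h)$ to the squared norm. Hence $\E[\xi(\varpi\phi_i)|\cG]\to0$ in $L^2(\Omega)$, and $\xi(\varpi\phi_i)$ is, up to this term, part of a Gaussian vector independent of $\cG$. On the other hand, $y^M$ is $\cG$-measurable. So is the piecewise linear interpolation of $(V^M_{t_j})_j$, which converges to $u$ in probability. The joint law therefore factorises in the limit, which proves \eqref{eq:joint}.
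\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) Since $\norm{G'(V^M)-G'(u)}_\infty=o_\p(1)$, \eqref{eq:expansion} gives, uniformly on $Q_M$,
\[
u-\hat u^M=F^M+G'(V^M)Z^*+o_\p(\rM),\qquad F^M=V^M+G'(V^M)\E[Z|\cG]-\hat u^M .
\]
By Proposition~\ref{prop:max}, $\rM^{-1}\norm{G'(V^M)Z^*}_{Q_M}\to\fc(w_*)\norm{G'(u)}_\infty$ in probability. This proves the claim about the method with $F^M=0$.

For a general method, put $\ell=(\fc(w_*)\norm{G'(V^M)}_{Q_M}-\delta/2)\rM$. Given $\cG$, the quantities $F^M$ and $\ell$ are fixed, and $G'(V^M)Z^*$ is centred Gaussian. Anderson's inequality gives
\[
\p\big(\norm{F^M+G'(V^M)Z^*}_{Q_M}\le\ell\big)\le\p\big(\norm{G'(V^M)Z^*}_{Q_M}\le\ell\big)\to0,
\]
which implies the lower bound.

Finally, $w\le6w_*$ is equivalent to
\[
3+\sq+\frac{2\lambda}{1-\sq}\ge\frac{6\lambda^2\sq}{(1-\sq)^2}.
\]
The left side is at least $6$, because $\sq\ge1-\lambda$ and $2\lambda/(1-\sq)\ge2+\lambda$. The right side equals $6(\lambda/2)^2/\sinh^2(\lambda/2)\le6$.

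(b) Fix points $z_i=(s_i,x_i)$, $1\le i\le k$, and put $y^M_i=h^{-1}(V^M-\hat u^M)(\underline{s_i},x_i)$. We view $y^M$ as an element of $[-\infty,\infty]^k$. Every subsequence has a further subsequence along which \eqref{eq:joint} holds. Let $U^*$ solve $U^*=\cK(G'(u)U^*)+N$. Then $U-U^*$ is a function of $u$, and $U^*$ is centred Gaussian given $(u,y)$. The portmanteau theorem, \eqref{eq:Borel} and Anderson's inequality give
\[
\limsup_{M\to\infty}\p\big(G'(u)\not\equiv0,\ \norm{u-\hat u^M}_{Q_M}\le\delta h\big)\le\p\big(G'(u)\not\equiv0,\ \max_i|U^*(z_i)|\le\delta\big).
\]
Let the points exhaust a dense subset of $Q$, and then let $\delta\to0$. Since $U^*=0$ if and only if $N=0$, the right side tends to $\p(G'(u)\not\equiv0,\ N=0)$. Choose $n$ with $\mu_n\ne0$. Given $u$, the $n$th Fourier coefficient of $N_T$ is Gaussian with variance
\[
\frac{|\mu_n|^2}{12}\int_0^Te^{-2\lambda_n(T-s)}\norm{G'(u_s)}_{L^2}^2\,ds .
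\]
This is positive when $G'(u)\not\equiv0$, so the probability vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Let $\theta=\min(1,\kappa+\eta)$. Since $s-\us\le h^\theta s^{1-\theta}$, \eqref{eq:mean} gives
\[
\norm{\E\cI_t}_{L^\infty}\lesssim h^\theta\int_0^t(t-s)^{\kappa-1}s^{\eta-\theta}\,ds\lesssim h^\theta .
\]

(a) Split $f^z=f'+f''$, where $f'$ is the part with $t-s\le h$. By \eqref{eq:HK},
\[
\norm{f'}_1\lesssim h^\kappa,\qquad\norm{f''}_1\lesssim1,\qquad h^{1-b_2}\norm{f''}_2\lesssim h^{1-b_2}\Big(\int_h^T\tau^{-(d+2\alpha)/\sigma}d\tau\Big)^{1/2}\lesssim\sM .
\]
Apply the first bound in \eqref{eq:Theta} to $f'$, and the second to $f''$ with $\delta=(h/\sM)^{1/4}$. This gives
\begin{equation}\label{eq:small}
\sup_z\norm{\Theta f^z}_2\lesssim\Xi\big(h^{\rho+\eps}+\delta^\eps\sM+\sqrt{h\sM}\big)=\Xi\,o(\sM).
\end{equation}
The moment bound now follows from \eqref{eq:rep}, Lemma~\ref{lem:local} and the Burkholder--Davis--Gundy inequality.

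Next we freeze the coefficient. For $z=(t,x)$ let $a_z=G'(u_{(t-\delta_M)_+}(x))$, with $\delta_M$ and $D_z$ from Lemma~\ref{lem:local}. The field $a_z\one_{D_z}$ is predictable, so \eqref{eq:rep} gives
\[
\bar\cI(z)-a_zZ(z)=\xi(\Theta f^z)+\xi\big((G'(u)-a_z)\one_{D_z}\Gamma f^z\big)+\xi\big(G'(u)\one_{D_z^c}\Gamma f^z\big)-a_z\,\xi\big(\one_{D_z^c}\Gamma f^z\big).
\]
On $D_z$ we have $|G'(u)-a_z|\lesssim\Xi\delta_M^{\sigma\eps}$. By \eqref{eq:small} and Lemma~\ref{lem:local}, all four integrands have $L^2(Q)$ norm at most $\Xi\,o(\sM)$, uniformly in $z$. Lemma~\ref{lem:max} shows that the right side is $o_\p(\rM)$, uniformly on $\cN$. The same holds for $(a_z-G'(u(z)))Z(z)$, because $\norm Z_\infty=O_\p(\rM)$. By \eqref{eq:K}, the field $\bar\cI-G'(u)Z$ is bounded in probability in a H\"older norm. So the estimate extends from $\cN$ to $Q$.

(b) Here $\gamma=b_2=0$ and $\rho>1$.

\emph{Step 1: tightness.} In the mode with eigenvalue $\lambda$, the kernel of $\Gamma$ is bounded by $\one_{s-r<2h}+h\lambda e^{-\lambda(s-r)/2}$ for $s>r$. Its integral is $O(h)$, so Young's inequality gives $\norm{\Gamma f}_2\lesssim h\norm f_2$. With \eqref{eq:rep}, and \eqref{eq:Theta} for $\delta=T$, we obtain
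\begin{equation}\label{eq:white}
\norm{\bar\cI(f)}_{L^p(\Omega)}\lesssim h\norm f_2\qquad\text{for every }p<\infty .
\end{equation}
By Parseval's identity,
\[
\norm{f^z-f^{z'}}_2^2\lesssim\sum_n(1+|n|)^{2\alpha-\sigma}\min\big\{1,(1+\lambda_n)|t-t'|+|n||x-x'|\big\}.
\]
Since $\sigma>d+2\alpha$, the map $z\mapsto f^z\in L^2(Q)$ is H\"older continuous. Kolmogorov's criterion gives the tightness of $h^{-1}\bar\cI$ and $N^M$, and the continuity of $N$.

\emph{Step 2: the centred part.} Put $\cL_M(f)=h^{-1}\bar\cI(f)-\xi(\varpi G'(u)f)$. By \eqref{eq:white}, these maps from $L^2(Q)$ to $L^p(\Omega)$ are uniformly bounded. First let $f_s=\varphi(s)\phi$, where $\varphi\in C^1[0,T]$, $\varphi(T)=0$, and $\phi$ is a trigonometric polynomial. By \eqref{eq:R}, the $L^2(\T^d)$-valued function $\psi_r(\tau)=\Psi_\tau(u_r)^*\phi$ is absolutely continuous, with
\[
\psi_r(0+)=G'(u_r)\phi,\qquad\norm{\psi_r'(\tau)}_{L^2}\le C_\phi\,\Xi\,\tau^{\eps-1}.
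\]
By \eqref{eq:CO} and Fubini's theorem, the It\^o integrand of $h^{-1}\bar\cI(f)$ at time $r$ is
\[
\varphi_h(r)\psi_r(0+)+\int_r^T\varphi_h(s)\psi_r'(s-r)\,ds,
\]
where
\[
\varphi_h(s)=\frac1h\int_s^{\us+h}\varphi(\tau)\,d\tau=\big(\tfrac12+\varpi(s)\big)\varphi(s)+O(h).
\]
The term $\varpi(r)\varphi(r)\psi_r(0+)$ is exactly what is subtracted in $\cL_M$. The functions $\varpi$ tend to zero weak-$*$ in $L^\infty(0,T)$. By dominated convergence, the integrand of $\cL_M(f)$ converges in $L^2(\Omega\times Q)$ to
\[
\frac12\Big(\varphi(r)\psi_r(0+)+\int_r^T\varphi(s)\psi_r'(s-r)\,ds\Big)=-\frac12\int_r^T\varphi'(s)\psi_r(s-r)\,ds .
\]
By density, $\cL_M(f)$ converges in $L^2(\Omega)$ to a limit $\cL(f)$ for every $f\in L^2(Q)$, and $\cL$ inherits the $L^p$ bounds. By \eqref{eq:CO} and density again,
\begin{equation}\label{eq:L}
\cL(f)=-\frac12\int_0^T\langle\partial_sf_s,G(u_s)-m_s\rangle\,ds\qquad\text{for }f\in H^1(0,T;L^2)\text{ with }f_T=0 .
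\end{equation}
The field $z\mapsto\cL(f^z)$ has a continuous version by Kolmogorov's criterion. By tightness, $h^{-1}\bar\cI-N^M$ converges to it uniformly in probability. The function $f=\int_0^tf^{\tau,x}\,d\tau$ satisfies $\partial_sf=-f^{t,x}$ and $f_T=0$. So \eqref{eq:L} gives
\[
\int_0^t\cL(f^{\tau,x})\,d\tau=\tfrac12\cK(G(u)-m)(t,x),
\]
that is, $\cL(f^z)=\frac12\partial_t\cK(G(u)-m)(z)$.

\emph{Step 3: the mean.} Let $\eta=H$. By \eqref{eq:mean}, the functions $h^{-1}(m-\underline m)$ and $\partial_sm$ are bounded by $Cs^{H-1}$. For $\varphi\in C^1[0,T]$,
\[
\int_0^T\varphi\,h^{-1}(m-\underline m)\,ds=\int_0^T\varphi_h\,\partial_sm\,ds\longrightarrow\frac12\int_0^T\varphi\,\partial_sm\,ds .
\]
By density, this convergence extends to all test functions on $Q$ that are integrable against $s^{H-1}$, and in particular to $f^z$. Hence $h^{-1}\E\cI$ converges pointwise to $\frac12\cK\partial_sm=\frac12\partial_t\cK(m-m_0)$. Since $\rho>1$, there is $p$ with $1-H<1/p<\kappa$. By \eqref{eq:K} with this $p$ and $q=\infty$, the sequence is equicontinuous, so the convergence is uniform. As $m_0=G(u_0)$, the limits in Steps 2 and 3 add up to $\frac12Y$.
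\end{proof}

\section{Examples}\label{sec:ex}
\begin{proposition}
Consider \eqref{B}, \eqref{CH} or \eqref{CHC}, with $u_0$ in $\cC^{1/2}$, $\cC^{2-d/2}$ or $\cC^{1/2}$, respectively. Then $\p(\Omega_T)=1$, and
\[
\frac{\norm{u-V^M}_\infty}{h^\rho\sqrt{\log M}}\longrightarrow\fc(w)\,\norm{G'(u)}_\infty\qquad\text{in probability},
\]
with $\rho=\frac34$, $\rho=1-\frac d8$ and $\rho=\frac58$, respectively.
\end{proposition}

\begin{proof}
In all three cases $\sigma=2\alpha<d+2\alpha$, and the values of $H$ are $\frac14$, $\frac12-\frac d8$ and $\frac18$. By Remark~\ref{rem:ass}, both assumptions hold with $\eta=H$. It remains to check global existence. For \eqref{B} and \eqref{CH}, a global continuous mild solution exists for these initial data by \cite[Proposition 5.1]{DGKb}, which builds on \cite{DDT,CW}.

For \eqref{CHC} we use the usual energy argument, compare \cite{CW}. The function $\zeta_t=P_tu_0+O_t$ is almost surely bounded on $Q$. Below, $C$ depends only on $\norm\zeta_\infty$ and $T$. The difference $v=u-\zeta$ has mean zero and solves
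\[
\partial_tv+\partial_x^4v=\partial_x^2G(v+\zeta),\qquad v_0=0 .
\]
On compact time intervals before blow-up, $G(u)$ is bounded, so $v\in L^2_tH^2\cap H^1_tH^{-2}$. Testing with $(-\Delta)^{-1}v$ gives
\[
\frac12\frac d{dt}\norm{(-\Delta)^{-1/2}v}_{L^2}^2\le-\langle G(v+\zeta),v\rangle\le C-\frac12\norm v_{L^4}^4 .
\]
Hence $\int\norm v_{L^4}^4\,dt\le C$. Next test with $v$. Since $\langle v^3,\partial_x^2v\rangle\le0$ and $|G(v+\zeta)-v^3|\le C(1+v^2)$, Young's inequality gives $\frac d{dt}\norm v_{L^2}^2\le C(1+\norm v_{L^4}^4)$. Thus $\norm{u_t}_{L^2}\le C$, and so $\norm{G(u_t)}_{L^1}\le C\norm{u_t}_{L^\infty}$. By \eqref{eq:HK},
\[
\norm{u_t}_{L^\infty}\le C+C\int_0^t(t-s)^{-3/4}\norm{u_s}_{L^\infty}\,ds,
\]
and Gr\"onwall's inequality excludes blow-up.
\end{proof}

All three regimes occur for the fractional Burgers equation $\partial_tu+(-\Delta)^{\sigma/2}u=\partial_x(u^2)+\xi$ on $\T$, for which \eqref{eq:old} requires $2\le\sigma<3$. Let $u_0\in\cC^{(\sigma-1)/2}$. On $\Omega_T$, the error has exact order $h^{3(\sigma-1)/(2\sigma)}\sqrt{\log M}$ for $1<\sigma<3$, and exact order $h$ for $\sigma>3$. For $\sigma=3$ we have $\mathfrak a=1/(3\pi)$, and Theorem~\ref{thm:main} gives
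\[
\frac{\norm{u-V^M}_\infty}{h\log M}\longrightarrow\sqrt{\frac{10}{27\pi}}\,\norm u_\infty\qquad\text{in probability on }\Omega_T .
\]

\begin{thebibliography}{HJWY24}
\small
\bibitem[AT07]{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem[Ang90]{Ang} S.~B. Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{115} (1990), 91--107.

\bibitem[BCD11]{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem[BLR25]{BLR} D.~Bl\"omker, C.~Ling and J.~Rimmele. Numerical approximation of Cahn--Hilliard type nonlinear SPDEs with additive space-time white noise. arXiv:2501.18240.

\bibitem[Bog98]{Bog} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[BDG01]{BDG} E.~Bolthausen, J.-D. Deuschel and G.~Giacomin. Entropic repulsion and the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} \textbf{29} (2001), 1670--1692.

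\bibitem[BZ12]{BZ} M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} \textbf{65} (2012), 1--20.

\bibitem[CW01]{CW} C.~Cardon-Weber. Cahn--Hilliard stochastic equation: existence of the solution and of its density. \emph{Bernoulli} \textbf{7} (2001), 777--816.

\bibitem[CDR19]{CDR} L.~Coutin, R.~Duboscq and A.~R\'eveillac. The It\^o--Tanaka trick: a non-semimartingale approach. arXiv preprint, 2019.

\bibitem[CHS20]{CHS} J.~Cui, J.~Hong and L.~Sun. Numerical analysis of a full discretization for stochastic Cahn--Hilliard equation driven by additive noise. arXiv:1812.06289.

\bibitem[CS26]{CS} J.~Cui and L.~Sun. Strong approximation of stochastic Burgers equations with space-time white noise. arXiv:2611.16930.

\bibitem[DDT94]{DDT} G.~Da~Prato, A.~Debussche and R.~Temam. Stochastic Burgers' equation. \emph{NoDEA} \textbf{1} (1994), 389--402.

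\bibitem[DG01]{DG} A.~M. Davie and J.~G. Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. \emph{Math. Comp.} \textbf{70} (2001), 121--134.

\bibitem[DGK26a]{DGKa} A.~Djurdjevac, M.~Gerencs\'er and H.~Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. \emph{Ann. Probab.} \textbf{54} (2026), 2788--2826.

\bibitem[DGK26b]{DGKb} A.~Djurdjevac, M.~Gerencs\'er and H.~Kremp. Higher order convergence rate in probability for approximations of the stochastic Burgers and Cahn--Hilliard equation. arXiv:2611.15228.

\bibitem[GK15]{GK} I.~Ganychenko and A.~Kulik. Rates of approximation of nonsmooth integral-type functionals of Markov processes. arXiv:1503.05370.

\bibitem[Hen81]{Hen} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.

\bibitem[HMR00]{HMR} N.~Hofmann, T.~M\"uller-Gronbach and K.~Ritter. Step size control for the uniform approximation of systems of stochastic differential equations with additive noise. \emph{Ann. Appl. Probab.} \textbf{10} (2000), 616--633.

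\bibitem[HJWY24]{HJWY} J.~Hong, D.~Jin, X.~Wang and G.~Yang. Asymptotic error distribution of accelerated exponential Euler method for parabolic SPDEs. arXiv:2409.13827.

\bibitem[JP98]{JP} J.~Jacod and P.~Protter. Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} \textbf{26} (1998), 267--307.

\bibitem[JK09]{JK} A.~Jentzen and P.~E. Kloeden. Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise. \emph{Proc. R. Soc. A} \textbf{465} (2009), 649--667.

\bibitem[JKW26]{JKW} D.~Jin, M.~Kamrani and X.~Wang. Asymptotic error of the accelerated exponential Euler scheme for semilinear parabolic SPDEs driven by fractional Brownian motion. arXiv:2611.23893.

\bibitem[KP91]{KP} T.~G. Kurtz and P.~Protter. Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press, 1991, 331--346.

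\bibitem[LS26]{LS} Z.~Lei and H.~Su. Strong convergence rates for numerical approximations of the stochastic Burgers equation with additive rough noise. arXiv:2611.09135.

\bibitem[MG02]{MG} T.~M\"uller-Gronbach. The optimal uniform approximation of systems of stochastic differential equations. \emph{Ann. Appl. Probab.} \textbf{12} (2002), 664--690.

\bibitem[Nua06]{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem[Pri01]{Pri} J.~Printems. On the discretization in time of parabolic stochastic partial differential equations. \emph{ESAIM Math. Model. Numer. Anal.} \textbf{35} (2001), 1055--1078.
\end{thebibliography}
\end{document}
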